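\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Unequal ripples and the length of optimal lowpass filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the length, the band edges and the two ripples of an optimal equiripple lowpass filter are related as the ripples tend to zero. The formula gives the ripples up to a factor $1+o(1)$. It is uniform in their ratio, which may be exponentially large, and it covers both fixed and shrinking transition bands. Results of this precision were known only for equal ripples. We deduce the asymptotic length of the shortest filter meeting a given specification. Contrary to Kaiser's empirical rule, it is not a function of the product of the ripples, and a rule of that type overestimates it by a factor of up to $\pi/2$.
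\end{abstract}

\section{Introduction}

Equiripple lowpass filters, computed since 1972 by the algorithm of Parks and McClellan \cite{PM}, are a basic tool of digital signal processing. Their design raises two questions: (1) which errors can be achieved with a given length, and (2) which length is needed for given errors? In practice, both are answered by formulas fitted to numerical data \cite{HRC,Kaiser,III}. The best known is Kaiser's rule
\begin{equation}\label{kaiser}
N-1\approx\frac{-10\log_{10}(\delta_p\delta_s)-13}{2.324\,\Delta\omega},
\end{equation}
where $N$ is the length, $\Delta\omega$ is the width of the transition band, and $\delta_p,\delta_s$ are the ripples (maximal errors) in the passband and the stopband.

The problem of replacing such rules by theorems goes back to Fuchs, Kaiser and Landau \cite{FKL}. For equal ripples it was studied by Shen and Strang \cite{SS}, and exact asymptotics were proved by Eremenko and Yuditskii \cite{EY1,EY2}. Specifications such as $\delta_p=10^{-2}$, $\delta_s=10^{-6}$ are common, however. There $\log(\delta_p/\delta_s)$ is as large as $\log(1/\delta_p)$, and the ratio cannot be treated as a constant. To our knowledge, even the leading order of the length was unknown in this situation. We answer both questions for ripples of arbitrary ratio.

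\paragraph{Optimal lowpass filters.}
A symmetric filter of odd length $N=2n+1$ has amplitude response $P(\cos\omega)$, where $P$ is a real polynomial of degree at most $n$. Given band edges $0<\omega_p<\omega_s<\pi$, we write
\[
\Delta\omega=\omega_s-\omega_p,\quad a=\cos\omega_s,\quad b=\cos\omega_p,\quad K_s=[-1,a],\quad K_p=[b,1],
\]
and $K=K_s\cup K_p$. We consider the inequalities
\begin{equation}\label{spec}
|P|\le\delta_s\ \text{ on }K_s,\qquad |P-1|\le\delta_p\ \text{ on }K_p .
\end{equation}
For given $n$ and a given ratio $\rho=\delta_p/\delta_s$, the {\em optimal filter} is the polynomial which satisfies \eqref{spec} with the smallest $\delta_s$. The corresponding $\delta_p,\delta_s$ are its {\em ripples}. We set
\[
L_p=\log\frac1{\delta_p},\qquad L_s=\log\frac1{\delta_s},\qquad L=\min(L_p,L_s).
\]
The relative width of the transition band is measured by
\begin{equation}\label{eta}
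\eta=\int_{\omega_p}^{\omega_s}\frac{d\omega}{\sin\omega}=\log\frac{\tan(\omega_s/2)}{\tan(\omega_p/2)},\qquad
e^{2\eta}=\Big(1+\frac{b-a}{|K_s|}\Big)\Big(1+\frac{b-a}{|K_p|}\Big).
\end{equation}
Our only restriction on the edges is $\eta\le\eta_0$, for an arbitrary fixed $\eta_0$. It says that neither band is negligibly short compared with the transition band. Note that $\sin\omega$ varies by at most a factor $e^\eta$ on $[\omega_p,\omega_s]$, and that $\omega_s\le e^\eta\omega_p$.

\paragraph{A piecewise constant external field.}
Let $g(z,\zeta)$ be the Green function of $\Omega=\overline{\mathbb C}\setminus K$, extended by zero to $K$, and let $g(z)=g(z,\infty)$. Let $h(z)$ be the harmonic measure of $K_p$, so that $h=1$ on $K_p$ and $h=0$ on $K_s$. The tolerances in \eqref{spec} act as an external field which is constant on each band, and the associated potential is
\begin{equation}\label{U}
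U(z)=ng(z)-L_ph(z)-L_s(1-h(z)).
\end{equation}
Define
\[
q(x)=\sqrt{|(1-x^2)(x-a)(x-b)|},\qquad I=\int_a^b\frac{dx}{q},\qquad c_0=\frac1I\int_a^b\frac{x\,dx}{q}.
\]
On $(a,b)$ we have the classical formulas $h'=1/(Iq)$ and $g'=(c_0-x)/q$, see \cite{Akhiezer}. Hence
\begin{equation}\label{c}
U'(x)=\frac{n(c-x)}{q(x)},\qquad c=c_0+\frac{\log\rho}{nI}.
\end{equation}
The total Riesz mass of $U$ on $K_p$ is
\begin{equation}\label{m}
m=\frac n\pi\int_b^1\frac{x-c}{q(x)}\,dx .
\end{equation}

The integral $I^{-1}\int_a^z dt/q$, continued analytically from $(a,b)$, identifies $\Omega$ with the strip $0<\Re\zeta<1$ modulo $2i\tau$, where $\tau=I^{-1}\int_b^1dx/q$. Its real part is $h$. The interval $(a,b)$ corresponds to $\Im\zeta=0$, and $\overline{\mathbb R}\setminus[-1,1]$ corresponds to $\Im\zeta=\tau$. The number $\tau$ is a decreasing function of $\eta$ alone, and $e^{-\pi\tau}=O(\eta)$.

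The Green function of the strip at the points $\theta$ and $\theta'+iy$ is $\sum_{j\ge1}\frac2j\sin(j\pi\theta)\sin(j\pi\theta')e^{-j\pi|y|}$. Summing over the periods, we obtain for $x\in(a,b)$ and $y\in\overline{\mathbb R}\setminus(a,b)$ that
\begin{equation}\label{E}
g(x,y)=E(h(x),h(y)),\qquad E(\theta,\theta')=\sum_{j\ge1}\frac{2\sin(j\pi\theta)\sin(j\pi\theta')}{j\sinh(j\pi\tau)} .
\end{equation}
In the same way, the radius $r(x)$ defined by $g(z,x)=\log\frac{r(x)}{|z-x|}+o(1)$ as $z\to x$ is
\begin{equation}\label{r}
r(x)=\frac2\pi\, I\,q(x)\sin(\pi h(x))\exp\sum_{j\ge1}\frac{4\sin^2(j\pi h(x))}{j(e^{2j\pi\tau}-1)} .
\end{equation}
For $\eta\le\eta_0$, the function $E$ is $O(\eta)$ and is uniformly Lipschitz on $[0,1]^2$. It vanishes for $\theta'=0$ and $\theta'=1$.

\section{Statement of results}

Throughout, $C$ and the implied constants depend only on $\eta_0$. We write $\{x\}$ for the fractional part of $x$, and $\Phi(z)=(2\pi)^{-1/2}\int_{-\infty}^ze^{-t^2/2}dt$.

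\subsection{Asymptotics for the ripples}

We distinguish three regimes, of which the first two are known.

\paragraph{Case I: equal ripples, fixed edges.}
Fuchs \cite{Fuchs} showed that the ripples are of order $n^{-1/2}e^{-ng(c_0)}$. Eremenko and Yuditskii found the constant for symmetric bands in \cite{EY1}, and the constant together with an oscillating factor for general bands in \cite[Theorem 1.1]{EY2}. A fixed ratio $\rho\neq1$ changes the ripples by a bounded factor, so Fuchs' estimate applies to it as well. Explicit non-asymptotic bounds for equal ripples are given in \cite{MR}.

\paragraph{Case II: equal ripples, narrow transition band.}
Shen and Strang \cite{SS} derived an asymptotic version of \eqref{kaiser} and observed that the response in the transition band resembles an error function. If $\Delta\omega\to0$ with $T=n\Delta\omega/2$ fixed, one is led to a problem for entire functions, in which the ripple is asymptotic to $(2\pi T)^{-1/2}e^{-T}$ as $T\to\infty$ \cite{EY1}.

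\paragraph{Case III: arbitrary ripples, varying edges.}
If $\log\rho$ is comparable to $n\Delta\omega$, the point $c$ in \eqref{c} moves away from $c_0$, and it may approach a band edge. The exponential rate of decay then changes. Our main result is the following.

\begin{theorem}\label{main}
Fix $\eta_0>0$, and consider optimal filters with $\eta\le\eta_0$. As $\max(\delta_p,\delta_s)\to0$, the following statements hold uniformly in $n$, $\rho$, $\omega_p$ and $\omega_s$.
\begin{enumerate}
\item The point $c$ lies in $(a,b)$, and $\Lambda=n\,r(c)^2/q(c)$ satisfies $\Lambda\to\infty$ and $\Lambda\le CL$.
\item The ripples are given by
\begin{equation}\label{formula}
\delta_p^{\,h(c)}\,\delta_s^{\,1-h(c)}=\sqrt{\frac{2}{\pi\Lambda}}\;\exp\Big(-ng(c)+E\big(h(c),\{m+h(c)\}\big)+o(1)\Big).
\end{equation}
\item We have $P\big(c+z\sqrt{q(c)/n}\,\big)\to\Phi(z)$, uniformly for $z$ in compact subsets of $\mathbb C$.
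\end{enumerate}
\end{theorem}

\begin{remark}
The quantities $c$, $m$ and $\Lambda$ depend only on $n$, $\rho$ and the edges, which are the input of the Parks--McClellan algorithm. Since $\delta_p=\rho\delta_s$, formula \eqref{formula} gives both ripples explicitly. For $\rho=1$ and fixed edges, it is Theorem 1.1 of \cite{EY2}, with the quotient of theta functions written as $e^E$.
\end{remark}

For narrow transition bands, the formula becomes elementary.

\begin{corollary}\label{narrow}
Let $T=n\Delta\omega/2$ and $\psi=\arcsin\big(\frac{\log\rho}{\pi T}\big)$. For optimal filters with $L\to\infty$ and $\eta\max(L_p,L_s)\to0$, the angle $\psi$ is eventually well defined, and
\begin{equation}\label{narrowformula}
\sqrt{\delta_p\delta_s}=\frac{1+o(1)}{\sqrt{2\pi T\cos^3\psi}}\;e^{-T(\cos\psi+\psi\sin\psi)} .
\end{equation}
\end{corollary}

\subsection{Asymptotics for the length}

We now prescribe $\delta_p$ and $\delta_s$. Let $n_*$ be the least $n$ for which \eqref{spec} has a solution, let $N_*=2n_*+1$, and define
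\begin{equation}\label{n0}
n_0(L_p,L_s)=\min_{a<x<b}\frac{L_ph(x)+L_s(1-h(x))}{g(x)} .
\end{equation}
This function is increasing in both arguments and homogeneous of degree one.

\begin{theorem}\label{length}
For $\eta\le\eta_0$ and $L\ge C$, we have
\begin{equation}\label{lengthbounds}
\Big(1-\frac{C\log L}{L}\Big)\,n_0(L_p,L_s)\le n_*\le n_0(L_p,L_s)+1 .
\end{equation}
If $L\to\infty$ and $\eta\to0$, at arbitrary rates, then
\begin{equation}\label{law}
N_*\sim\frac{2(L_p+L_s)}{\Delta\omega\,(\cos\varphi+\varphi\sin\varphi)},\qquad\text{where}\quad
\cot\varphi+\varphi=\frac\pi2\,\frac{L_p+L_s}{|L_p-L_s|}.
\end{equation}
Here $\varphi\in[0,\pi/2)$, and $\varphi=0$ if $L_p=L_s$.
\end{theorem}

\begin{remark}
Kaiser's rule depends on the ripples only through $L_p+L_s$. The factor $\cos\varphi+\varphi\sin\varphi$ increases from $1$ to $\pi/2$ as $\max(L_p,L_s)/L$ increases from $1$ to $\infty$. A rule of this type which is correct for equal ripples therefore overestimates the length by exactly this factor.
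\end{remark}

It is known that dropping the symmetry of the filter makes it shorter \cite{HS,GKM}. We obtain the asymptotic size of the gain.

\begin{corollary}\label{minphase}
Let $N_{\rm mag}$ be the least length of a real filter $H(\omega)=\sum_{j=0}^{N-1}H_je^{-ij\omega}$ with $\big||H|-1\big|\le\delta_p$ on $[0,\omega_p]$ and $|H|\le\delta_s$ on $[\omega_s,\pi]$. As $L\to\infty$ with $\eta\le\eta_0$, we have $N_{\rm mag}\sim n_0(L_p,2L_s)$. If moreover $\delta_p=\delta_s$ and $\eta\to0$, then
\[
\frac{N_{\rm mag}}{N_*}\to\frac{\sqrt{1+t^2}}{2\pi}=0.7326\ldots,
\]
where $t=4.4934\ldots$ is the first positive root of $\tan t=t$.
\end{corollary}

\begin{remark}
We do not treat symmetric filters of even length, nor the regime $\eta\to\infty$. The proof gives no rate for the error term in \eqref{formula}.
\end{remark}

\subsubsection*{Outline}

In Section \ref{analysis}, we derive an exact representation of $U$ in terms of $P$ and two probability measures, and we show that both measures concentrate. Expressing Green functions through extremal polynomials is a classical device, see e.g.\ \cite{CSZ}. The count of critical points follows \cite[Section 3]{EY2}, and the two Green functions that appear in the limit are already present in \cite[Theorem 7.1]{EY2}. The method of \cite{EY2} uses an odd entire function, which is not available for $\rho\ne1$. We glue two Joukowski functions instead, and we obtain uniformity from Koebe's distortion theorems \cite{Duren}. The results are deduced in Section \ref{proofs}. For standard facts from potential theory we refer to \cite{Ransford}.

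\section{Analysis of the optimal polynomial}\label{analysis}

In this section $P$ is an optimal filter with $\delta_p,\delta_s\le1/8$, so that $n\ge1$. All limits are taken along an arbitrary sequence of optimal filters with $\eta\le\eta_0$ and $L\to\infty$. The substitution $P(x)\mapsto1-P(-x)$ exchanges the roles of the two bands.

\subsection{Critical points}

By Chebyshev's alternation theorem, there are points $x_1<\dots<x_{n+2}$ in $K$ at which the error attains its bound in \eqref{spec}, with alternating signs. Let $k$ of them lie in $K_s$. We put $x_0=-\infty$ and $x_{n+3}=+\infty$.

\begin{proposition}\label{crit}
We have $1\le k\le n+1$, $x_k=a$, $x_{k+1}=b$, $P(a)=\delta_s$ and $P(b)=1-\delta_p$. The points
\begin{equation}\label{list}
x_2,\dots,x_{k-1},\qquad x_{k+2},\dots,x_{n+1}
\end{equation}
are simple zeros of $P'$. There is at most one further zero, and it is real. Moreover, $P'\ne0$ on each interval $(x_i,x_{i+1})$ with $1\le i\le n+1$, and $P'>0$ on $(x_{k-1},x_{k+2})$.
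\end{proposition}

\begin{proof}
For $i\ne k$, the increment $P(x_{i+1})-P(x_i)$ has the sign of the error at $x_{i+1}$. For $i=k$, it is positive. The $n+1$ increments cannot alternate in sign, since $P'$ would then have $n$ zeros. Hence $1\le k\le n+1$, $P(x_k)=\delta_s$ and $P(x_{k+1})=1-\delta_p$.

The points \eqref{list} are local extrema, and hence zeros of $P'$ of odd order. There are $n-2$ of them if $2\le k\le n$, and $n-1$ otherwise. This proves the statements about simplicity and about the further zero. It also settles the sign of $P'$ for $k=1$ and $k=n+1$, when there is no further zero.

Let $2\le k\le n$. Consider $(x_{k-1},x_{k+2})$, or one of the intervals $(x_i,x_{i+1})$ outside it. By \eqref{spec}, $P'$ has the same sign near both ends. It thus has an even number of zeros in the interval, counted with multiplicity, and hence none.

Finally, since $P$ increases on $(x_{k-1},x_{k+2})$, \eqref{spec} forces $x_k=a$ and $x_{k+1}=b$.
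\end{proof}

Let $\xi\in(a,b)$ be the point where $P=1/2$, and define
\[
w=\frac1{\sqrt{2\pi}\,P'(\xi)},\qquad R=\min(\xi-a,b-\xi),\qquad p(z)=P(\xi+wz).
\]
All critical values of $P$ are real, and $P((x_{k-1},x_{k+2}))$ contains $(0,1)$. The branch $F$ of $P^{-1}$ with $F(1/2)=\xi$ therefore extends to a univalent function on
\[
\mathcal D=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big).
\]
We set $f=(F-\xi)/w$. Then $p\circ f=\mathrm{id}$, $f(1/2)=0$ and $f'(1/2)=\sqrt{2\pi}$, so the functions $f$ lie in a fixed compact family of univalent functions.

We will use the strip $S=\{3/8\le\Re t\le5/8\}$. The map $\zeta\mapsto\frac12+\frac{\zeta}{1+\zeta^2}$ takes the unit disk onto $\mathcal D$, and the preimage of $t\in S$ satisfies $1-|\zeta|\ge C^{-1}(2+|t|)^{-1}$. Koebe's growth theorem thus gives
\begin{equation}\label{growth}
|f(t)|\le C(2+|t|)^2,\qquad t\in S .
\end{equation}

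\subsection{Gaussian limit}

\begin{proposition}\label{gauss}
We have $R/w\to\infty$ and $n\Delta\omega\to\infty$. Moreover, $p\to\Phi$ locally uniformly in $\mathbb C$, and $f$ converges locally uniformly in $\mathcal D$ to a branch $f_\infty$ of $\Phi^{-1}$.
\end{proposition}

\begin{proof}
By Koebe's quarter theorem, $|p(z)-1/2|<1/4$ for $|z|<\sqrt{2\pi}/16$. Hence $w\le CR$, and $p''(0)$, $p'''(0)$ are bounded. Write $p'(z)=p'(0)\prod_j(1-z/z_j)$, where the $z_j$ are real. The sums $\alpha=\sum z_j^{-1}$ and $\beta=\sum z_j^{-2}$ are then bounded. Since $|(1-u)e^u|\le e^{|u|^2/2}$, we get
\[
|p'(z)|\le p'(0)\,e^{|\alpha||z|+\beta|z|^2/2}.
\]
Any subsequence thus has a further subsequence along which $\alpha$ and $\beta$ converge, $p\to p_\infty$ and $f\to f_\infty$. Here $p_\infty$ is entire and $p_\infty\circ f_\infty=\mathrm{id}$.

By \eqref{eta}, both bands have length at least $(b-a)/C\ge w/C'$. If $(b-\xi)/w$ stayed bounded, then $\delta_p\to0$ would give $p_\infty=1$ on an interval. This is impossible, as $p_\infty$ is not constant. The same argument applies to $a$, so $R/w\to\infty$.

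Since $|z_j|\ge R/w$, it follows that $p_\infty'(z)=(2\pi)^{-1/2}e^{-\alpha z-\beta z^2/2}$, with the limiting values of $\alpha$ and $\beta$. On the real line, $p_\infty$ lies between $0$ and $1$. It takes every value in $(0,1)$ there, because $p_\infty\circ f_\infty=\mathrm{id}$. So $p_\infty$ is a Gaussian distribution function with median $0$ and density $(2\pi)^{-1/2}$ at $0$, that is, $p_\infty=\Phi$.

Finally, $|P|\le2$ on $[-1,1]$, so Bernstein's inequality gives $\sqrt{1-\xi^2}\,P'(\xi)\le2n$. As $b-a\le e^\eta\Delta\omega\sqrt{1-\xi^2}$, we obtain $Cn\Delta\omega\ge(b-a)/w\to\infty$.
\end{proof}

\subsection{Representation of $U$}

Let $\sigma_s$ and $\sigma_p$ be the arcsine distributions on $J_s=[-\delta_s,\delta_s]$ and $J_p=[1-\delta_p,1+\delta_p]$, and define
\[
G_s(v)=\log2+\int\log|v-t|\,d\sigma_s(t),\qquad G_p(v)=\log2+\int\log|v-t|\,d\sigma_p(t).
\]
Thus $G_s(v)=\log|v+\sqrt{v^2-\delta_s^2}|$, and similarly for $G_p$. We have $G_s=-L_s$ on $J_s$ and $G_p=-L_p$ on $J_p$. Comparing distances to $J_s$ and $J_p$, we see that $G_s<G_p$ to the left of $S$, and $G_s>G_p$ to its right.

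The function $M=\max(G_s,G_p)-\log2$ is therefore subharmonic in $\mathbb C$ and harmonic outside $S$. It equals $\log|v|+O(1/|v|)$ at infinity, uniformly in the ripples. By Jensen's formula, its Riesz measure $\nu_0$ is a probability measure on $S$, and
\begin{equation}\label{nu0}
M(v)=\int\log|v-t|\,d\nu_0(t),\qquad \nu_0(|t|>X)\le C/X\quad\text{for }X\ge1 .
\end{equation}
As the ripples tend to zero, $M$ tends to $\max(\log|v|,\log|v-1|)$. Hence $\nu_0$ converges weakly to the Riesz measure $\nu_\infty$ of this function, which is a probability measure on the line $\Re t=1/2$. We let $\nu$ be the image of $\nu_0$ under $F$.

The curve $\Gamma=F(\{\Re v=1/2\})$ is simple, is symmetric in $\mathbb R$, and tends to infinity in both directions. It crosses $\mathbb R$ only at $\xi$. It divides the plane into domains $\Omega_s\supset(-\infty,\xi)$ and $\Omega_p\supset(\xi,\infty)$. We define
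\begin{equation}\label{u}
u=\begin{cases}
G_s\circ P&\text{on }\Omega_s\setminus F(S),\\
G_p\circ P&\text{on }\Omega_p\setminus F(S),\\
\min(G_s,G_p)\circ P&\text{on }F(\{1/4<\Re v<3/4\}).
\end{cases}
\end{equation}
These are open sets which cover $\mathbb C$, and the definitions agree on the overlaps.

\begin{proposition}\label{rep}
There is a probability measure $\lambda$ on $\overline{\mathbb R}\setminus(a,b)$ such that
\begin{align}
&U(z)=u(z)-\int g(z,\zeta)\,d\nu(\zeta)+\int g(z,y)\,d\lambda(y),\label{identity}\\
&m+\int h\,d\nu=n+1-k+\int h\,d\lambda .\label{flux}
\end{align}
Either $\lambda$ is the point mass at $\infty$, or $\deg P=n$ and $\lambda$ is supported on a bounded interval $[y_0,y_1]$. In the second case, either $y_0\ge x_{n+2}$ and $P$ maps $[y_0,y_1]$ bijectively onto $J_p$, or $y_1\le x_1$ and $P$ maps it bijectively onto $J_s$.
\end{proposition}

\begin{proof}
We have $\min(G_s,G_p)=G_s+G_p-M-\log2$. The Riesz measure of $u$ is therefore $\mu_s+\mu_p-\nu$, where $\mu_s$ is the pull-back of $\sigma_s$ under $P|_{\Omega_s}$ and $\mu_p$ is the pull-back of $\sigma_p$ under $P|_{\Omega_p}$.

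Since $P(\Gamma)$ does not meet $J_s$, the number $d_s$ of solutions of $P=t$ in $\Omega_s$ is the same for all $t\in J_s$. It is the mass of $\mu_s$. Define $d_p$ in the same way. With $d=\deg P$, we have $u=d\log|z|+O(1)$ at infinity, and so
\[
d_s+d_p-1=d\le n .
\]
By Proposition \ref{crit}, the intervals $(x_i,x_{i+1})$ with $i\neq k$ account for $k-1$ of the $d_s$ solutions and for $n+1-k$ of the $d_p$ solutions. This leaves two possibilities.

If $d=n-1$, there are no other solutions, and we let $\lambda$ be the point mass at $\infty$. If $d=n$, there is exactly one other solution $y(t)$, for $t$ in the interior of one of the intervals $J_s$, $J_p$. It is real by symmetry, it depends continuously on $t$, and it lies outside $[x_1,x_{n+2}]$. We then let $\lambda$ be the image of the arcsine distribution under $y$. This measure has a continuous logarithmic potential.

In both cases, the two sides of \eqref{identity} have the same Riesz measure in $\mathbb C\setminus K$ and the same boundary values on $K$. Near infinity, the right-hand side minus the left-hand side is bounded above and has circular means $o(\log|z|)$, so it extends harmonically to $\infty$. The maximum principle gives \eqref{identity}.

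For $\zeta\in\Omega$, the Riesz mass of $g(\cdot,\zeta)$ on $K_p$ is $h(\zeta)$. The mass of $u$ on $K_p$ is $n+1-k+\lambda(K_p)$, and that of $U$ is $m$. Comparing these masses in \eqref{identity} gives \eqref{flux}.
\end{proof}

\subsection{Local asymptotics in the transition band}

\begin{proposition}\label{local}
Uniformly for $|z|\le1/20$, we have
\begin{equation}\label{localU}
U(\xi+wz)=-\frac{\Re z^2}{2}+\frac12\log\frac2\pi-\log\frac{r(\xi)}{w}+\int g(\xi,y)\,d\lambda(y)+o(1).
\end{equation}
Moreover, $R\le r(\xi)\le CR$, $r(\xi+o(w))\sim r(\xi)$, and $\int h\,d\nu=h(\xi)+o(1)$.
\end{proposition}

\begin{proof}
Put $Z=\xi+wz$ and $\kappa(Z,\zeta)=g(Z,\zeta)+\log|Z-\zeta|$. By \eqref{identity},
\begin{equation}\label{split}
U(Z)=\log w+W(z)-\int\kappa(Z,\zeta)\,d\nu(\zeta)+\int g(Z,y)\,d\lambda(y),
\end{equation}
where $W(z)=u(Z)+\int\log|z-f(t)|\,d\nu_0(t)$. We treat the last three terms in turn.

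\smallskip
{\em The function $W$.} By the quarter theorem, $z=f(v)$ for some $v$ with $|v-1/2|<1/8$, and $v=p(z)$. From \eqref{nu0} and \eqref{u},
\[
W(z)=G_s(v)+G_p(v)-\log2+\int\log\Big|\frac{f(v)-f(t)}{v-t}\Big|\,d\nu_0(t).
\]
The integrand is continuous, and it converges locally uniformly in $t$ by Proposition \ref{gauss}. It is $O(\log(2+|t|))$, by compactness for bounded $t$, and by \eqref{growth} and the quarter theorem for large $t$. With the tail bound in \eqref{nu0}, this shows that $W$ converges uniformly to
\[
W_\infty(z)=\log2+\min\big(\log|\Phi(z)|,\log|1-\Phi(z)|\big)+V(z),
\]
where $V(z)=\int\log|z-f_\infty(t)|\,d\nu_\infty(t)$.

To evaluate $W_\infty$, note that $\Phi$ maps the imaginary axis bijectively onto the line $\Re v=1/2$, and that $\Phi'>0$ on this axis. Also, $\Phi$ has no zeros in $\Re z\le0$. Indeed, $e^{z^2/2}\Phi(z)=(2\pi)^{-1/2}\int_0^\infty e^{zs-s^2/2}ds$ is bounded there, and its real part is positive on the boundary.

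Let $u_\infty(z)=\log|2\Phi(z)|$ for $\Re z\le0$, and $u_\infty(z)=\log|2(1-\Phi(z))|$ for $\Re z\ge0$. This function is harmonic off the imaginary axis. Near that axis it equals $\log 2+\min(\log|\Phi|,\log|1-\Phi|)$. Its Riesz measure is thus minus the image of $\nu_\infty$ under $f_\infty$, so $u_\infty+V$ is a harmonic extension of $W_\infty$ to $\mathbb C$.

The expansion $\Phi(z)\sim-e^{-z^2/2}/(z\sqrt{2\pi})$, which is uniform in $\Re z\le0$, and the symmetry $1-\Phi(z)=\Phi(-z)$ give
\[
u_\infty(z)=-\frac{\Re z^2}2-\log|z|+\frac12\log\frac2\pi+o(1),\qquad z\to\infty .
\]
We have $V(z)\le\log|z|+o(1)$, and the circular means of $V$ are $\log|z|+o(1)$. The harmonic function $u_\infty+V+\Re z^2/2$ is therefore bounded above. Hence it is constant, and its circular means show that the constant is $\frac12\log\frac2\pi$.

\smallskip
{\em The integral of $\kappa$.} The domain $\Omega$ contains the disk of radius $R$ around $\xi$, and $K$ contains a segment of length $R/C$ at distance $R$ from $\xi$. Monotonicity of Green functions gives $R\le r(\xi)\le CR$.

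The function $\kappa$ is symmetric and satisfies $\kappa(x,x)=\log r(x)$. With $\varpi_Z$ the harmonic measure of $\Omega$ at $Z$, we have
\[
\kappa(Z,\zeta)-\kappa(Z,\xi)=\int_K\log\Big|\frac{t-\zeta}{t-\xi}\Big|\,d\varpi_Z(t).
\]
The right-hand side is at most $\log(1+|\zeta-\xi|/R)$, and it is at least $-2|\zeta-\xi|/R$ when $|\zeta-\xi|\le R/2$. If $|\zeta-\xi|>R/2$ and $|Z-\xi|\le R/4$, we use instead that $\kappa(Z,\zeta)\ge\log|Z-\zeta|\ge\log(R/4)$. Together with the symmetry of $\kappa$, these estimates give
\[
|\kappa(Z,\zeta)-\log r(\xi)|\le C\log\Big(1+\frac{|Z-\xi|+|\zeta-\xi|}{R}\Big),\qquad|Z-\xi|\le R/4 .
\]
In particular, $r(\xi+o(w))\sim r(\xi)$. For $\zeta=F(t)$, \eqref{growth} gives $|\zeta-\xi|/R\le C(2+|t|)^2w/R$. Since $w/R\to0$, it follows from \eqref{nu0} that $\int\kappa(Z,\zeta)\,d\nu=\log r(\xi)+o(1)$. The same concentration of $\nu$ yields $\int h\,d\nu=h(\xi)+o(1)$, because $0\le h\le1$ and $h$ is harmonic in the disk $|\zeta-\xi|<R$.

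\smallskip
{\em The integral of $g$.} The last term in \eqref{split} is non-negative and harmonic for $|Z-\xi|<R$. By \eqref{E}, it is bounded at $Z=\xi$. Harnack's inequality shows that it differs from its value at $\xi$ by $o(1)$.
\end{proof}

Both sides of \eqref{localU} are harmonic, so the relation may be differentiated for $|z|<1/20$. Hence $U$ has a critical point $\xi+o(w)$ on $(a,b)$, at which $w^2U''\to-1$. By \eqref{c}, this point is $c$, and $U''(c)=-n/q(c)$. We conclude that
\begin{equation}\label{cw}
c=\xi+o(w)\in(a,b),\qquad w^2\sim\frac{q(c)}n,\qquad\Lambda\sim\frac{r(\xi)^2}{w^2}\to\infty .
\end{equation}

\subsection{Concentration of $\lambda$}

\begin{proposition}\label{conc}
The oscillation of $h$ on the support of $\lambda$ tends to zero.
\end{proposition}

\begin{proof}
By symmetry, we may assume that the support is an interval $[y_0,y_1]$ with $y_0\ge x_{n+2}$.

We first show that $n-k\to\infty$. On $[\frac{1+b}2,1]$ we have $(x-b)/(x-a)\ge e^{-2\eta}/2$. Since $c<b$, \eqref{m} gives
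\[
m\ge\frac n\pi\int_{(1+b)/2}^1\sqrt{\frac{x-b}{x-a}}\,\frac{dx}{\sqrt{1-x^2}}\ge\frac{n\omega_p}{C}\ge\frac{n\Delta\omega}{C'}\to\infty .
\]
By \eqref{flux}, $|m-(n+1-k)|\le1$, and the claim follows.

The polynomial $P$ traverses $J_p$ on $[x_{n+1},x_{n+2}]$, and again on $[y_0,y_1]$. So $P'$ has a zero $x_*\in[x_{n+2},y_0]$. Its other zeros are the points \eqref{list}, of which $n-k$ lie in $K_p$.

Fix $\epsilon\in(0,1)$, and put
\[
y'=\max\big(y_0,1+\epsilon(1-b)\big),\qquad\chi=\frac{y'-b}{1-b}\ge1+\epsilon .
\]
Suppose that $y'<y_1$. Choose $x\in(x_{n+1},x_{n+2})$ with $|P'(x)|\ge2\delta_p/(1-b)$. For $y\in[y',y_1]$, we compare the linear factors of $P'$ at $y$ and at $x$. Each zero in \eqref{list} contributes a ratio at least $1$, and those in $K_p$ contribute at least $\chi$. The zero $x_*$ contributes at least $(y-y')/(y'-b)$. Therefore
\[
2\delta_p\ge\int_{y'}^{y_1}|P'|\,dy\ge\delta_p\,\chi^{\,n-k+1}\Big(\frac{y_1-y'}{y'-b}\Big)^2,
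\]
and $(y_1-y')/(y'-b)\to0$. The bounded function $h$ is harmonic in the disk around $y'$ of radius $y'-1\ge\epsilon(y'-b)/2$. Its oscillation on $[y',y_1]$ thus tends to zero.

On $[b,1+\epsilon(1-b)]$ we have $1-h\le C\sqrt\epsilon$, by comparison with the disk $|z-1|<1-b$ slit along $K_p$. As $\epsilon$ is arbitrary, the result follows.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

It suffices to argue along an arbitrary sequence as in Section \ref{analysis}. Part 3 follows from Proposition \ref{gauss} and \eqref{cw}.

We have $h(c)=h(\xi)+o(1)$, since $|c-\xi|/R\to0$. By \eqref{flux} and Propositions \ref{local} and \ref{conc},
\[
h(y)=m+h(c)-(n+1-k)+o(1),
\]
uniformly on the support of $\lambda$. Because $E$ vanishes for $\theta'=0$ and $\theta'=1$, the function $E(\theta,\{\theta'\})$ is uniformly Lipschitz on $[0,1]\times\mathbb R$. Hence \eqref{E} gives
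\[
\int g(\xi,y)\,d\lambda(y)=E\big(h(c),\{m+h(c)\}\big)+o(1).
\]
Evaluating \eqref{localU} at $c$ and using \eqref{cw}, we obtain
\begin{equation}\label{Uc}
U(c)=-\frac12\log\frac{\pi\Lambda}2+E\big(h(c),\{m+h(c)\}\big)+o(1).
\end{equation}
By \eqref{U}, this is \eqref{formula}.

It remains to show that $\Lambda\le CL$. Since $\Lambda\to\infty$, \eqref{Uc} gives $U(c)<0$ eventually. For $|x-c|\le R/2$, the value $q(x)$ is comparable to $q(c)$. Integrating \eqref{c} from $c$ to $a$ and from $c$ to $b$, we find that
\[
L\ge U(c)+L\ge\frac{nR^2}{Cq(c)}\ge\frac{\Lambda}{C'} .
\]
This completes the proof. We record the consequence
\begin{equation}\label{maxU}
-C\log L\le U(c)=\max_{[a,b]}U<0\qquad\text{for }L\ge C .
\end{equation}

\subsection{Proof of Theorem \ref{length}}

We first consider an optimal filter with $L\ge C$. The upper bound in \eqref{maxU} says that $n<n_0(L_p,L_s)$. For a lower bound, put $A=L_ph(c)+L_s(1-h(c))$. Then $A\ge L$, $A/g(c)\ge n_0$ and $ng(c)=A+U(c)$. Hence
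\begin{equation}\label{opt}
\Big(1-\frac{C\log L}L\Big)n_0(L_p,L_s)\le n<n_0(L_p,L_s).
\end{equation}

Now let $\delta_p,\delta_s$ be prescribed, with $L\to\infty$. The optimal filter with $n=n_*$ and $\rho=\delta_p/\delta_s$ has ripples at most $\delta_p$ and $\delta_s$. Since $n_0$ is increasing, \eqref{opt} gives the lower bound in \eqref{lengthbounds}. Proposition \ref{gauss} also shows that $n_*\Delta\omega\to\infty$.

For the upper bound, let $n=n_*-1$, and assume by symmetry that $\delta_s\le\delta_p$. It suffices to find an optimal filter for this $n$ whose ripples tend to zero and are at least $\delta_p$ and $\delta_s$. Indeed, \eqref{opt} and the monotonicity of $n_0$ then give $n_*-1<n_0(L_p,L_s)$.

Let $\delta'$ be the ripple of the optimal filter with $\rho=1$. By Jackson's theorem, $\delta'\le C/(n\Delta\omega)\to0$. If $\delta'\ge\delta_p$, we take this filter. Otherwise, let $\delta_s'$ be the least stopband error among polynomials of degree at most $n$ whose passband error is at most $\delta_p$. Then $\delta_s<\delta_s'\le\delta'$. By minimality, $\delta_p$ and $\delta_s'$ are the ripples of the optimal filter with $\rho=\delta_p/\delta_s'$, and we take that one. This proves \eqref{lengthbounds}.

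Finally, let $\eta\to0$, and write $x=\frac{a+b}2+\frac{b-a}2\sin\phi$ with $|\phi|<\pi/2$. Then $dx/q=d\phi/\sqrt{1-x^2}$. On $(a,b)$ we have $\sqrt{1-x^2}=(1+O(\eta))(b-a)/\Delta\omega$. It follows that $c_0=\frac{a+b}2+O(\eta(b-a))$. Integrating $h'$ and $g'$ from the nearer endpoint, we obtain, uniformly in $\phi$,
\begin{equation}\label{model}
\frac{h(x)}{\frac12+\frac\phi\pi}=1+O(\eta),\quad
\frac{1-h(x)}{\frac12-\frac\phi\pi}=1+O(\eta),\quad
\frac{2g(x)}{\Delta\omega\cos\phi}=1+O(\eta).
\end{equation}
Therefore
\begin{equation}\label{n0narrow}
n_0(L_p,L_s)=\frac{2+O(\eta)}{\Delta\omega}\,\min_{|\phi|<\pi/2}\frac{\frac12(L_p+L_s)-\frac\phi\pi(L_s-L_p)}{\cos\phi}.
\end{equation}
The minimum is attained at $\phi=\varphi\operatorname{sgn}(L_s-L_p)$, with $\varphi$ as in \eqref{law}. Its value is $\frac12(L_p+L_s)/(\cos\varphi+\varphi\sin\varphi)$. Together with \eqref{lengthbounds}, this proves \eqref{law}.

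\subsection{Narrow transition bands}

We prove Corollary \ref{narrow}. Let $L^+=\max(L_p,L_s)$. By \eqref{opt} and \eqref{n0narrow}, $T\le CL^+$. So \eqref{model} gives, uniformly on $(a,b)$,
\begin{equation}\label{Umodel}
U(x)=T\cos\phi+\frac\phi\pi\log\rho-\frac{L_p+L_s}2+O(\eta L^+).
\end{equation}
Let $\phi_c$ be the angle corresponding to $c$. Since $nI(b-a)/2=\pi T(1+O(\eta))$, we find from \eqref{c}, \eqref{r} and \eqref{model} that
\[
\sin\phi_c=\frac{\log\rho}{\pi T}+O(\eta),\qquad r(c)\sim(b-a)\cos^2\phi_c,\qquad\Lambda\sim4T\cos^3\phi_c .
\]
As $\Lambda\to\infty$ and $\eta T\to0$, we have $\eta=o(\cos^2\phi_c)$. Hence $\psi$ is eventually well defined, and $\cos\psi\sim\cos\phi_c$. The main term in \eqref{Umodel} is maximal at $\phi=\psi$, so that
\[
U(c)=T(\cos\psi+\psi\sin\psi)-\frac{L_p+L_s}2+o(1).
\]
Substituting this in \eqref{Uc}, where $E=O(\eta)$, we obtain \eqref{narrowformula}.

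\subsection{Filters with arbitrary phase}

We prove Corollary \ref{minphase}, using the reduction of Herrmann and Sch\"ussler \cite{HS}. By the Fej\'er--Riesz theorem, the functions $|H|^2$ are exactly the functions $Q(\cos\omega)$ with $\deg Q\le N-1$ and $Q\ge0$ on $[-1,1]$. Write
\[
Q=BP+\frac{\delta_s^2}2,\qquad B=1+\delta_p^2-\frac{\delta_s^2}2 .
\]
The conditions on $H$, together with $Q\ge0$ on $K_s$, become \eqref{spec} with tolerances $2\delta_p/B$ and $\delta_s^2/(2B)$. If this problem has a solution, then the optimal filter is one. That filter is positive on $[a,b]$ by Proposition \ref{crit}, so the condition $Q\ge0$ on $[a,b]$ holds for it automatically.

Thus $N_{\rm mag}-1$ equals $n_*$ for the new tolerances, whose logarithms are $-L_p+O(1)$ and $-2L_s+O(1)$. Theorem \ref{length}, with the monotonicity and homogeneity of $n_0$, gives $N_{\rm mag}\sim n_0(L_p,2L_s)$.

Let $L_p=L_s=L$ and $\eta\to0$. By \eqref{n0narrow}, $N_*\sim4L/\Delta\omega$ and $N_{\rm mag}\sim2L/(\pi\Delta\omega\sin\varphi)$, where $\cot\varphi+\varphi=3\pi/2$. The number $t=\cot\varphi$ satisfies $t-\arctan t=\pi$, so it is the first positive root of $\tan t=t$. The ratio of the two lengths tends to $1/(2\pi\sin\varphi)=\sqrt{1+t^2}/(2\pi)$.

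\end{document}
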